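\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\T{\mathbb{T}}
\renewcommand\P{\mathbb{P}}
\newcommand\E{\mathbb{E}}
\newcommand\Var{\operatorname{Var}}
\newcommand\Cov{\operatorname{Cov}}
\newcommand\eps{\varepsilon}
\newcommand\CE{\mathcal{E}}
\newcommand\wO{\widetilde O}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Variance of the number of real roots]{Random trigonometric polynomials: a short proof of the variance formula for the number of real roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Do, H.~Nguyen and O.~Nguyen proved that the number of real roots of a random trigonometric polynomial with iid coefficients has asymptotically linear variance, with a constant determined by the kurtosis of the coefficients. We give a short proof which takes only the Gaussian case as input. It covers every distribution, discrete or not, with mean zero, variance one and a finite $(4+\eps)$-th moment. We smooth the Kac--Rice formula at a scale just below $n^{-1/2}$. At this scale Weyl equidistribution controls the characteristic functions, and one Taylor expansion replaces the Edgeworth expansion.
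\end{abstract}

\maketitle

\noindent\textbf{Keywords.} Random polynomials, real roots, variance, Kac--Rice formula, equidistribution

\section{Introduction}

A recurring question since the work of Kac \cite{Kac} is how much the real roots of a random polynomial depend on the law of its coefficients. For the classical ensembles, the leading term of the expected number of roots sees only the first two moments \cite{NV}. The variance can see more, and trigonometric polynomials are the basic example.

Let $\xi$ be a real random variable with mean zero and variance one, let $Y=(y_{k1},y_{k2})_{k\le n}$ consist of iid copies of $\xi$, and put
\[
P_n(t)=\frac1{\sqrt n}\sum_{k=1}^n\Big(y_{k1}\cos\frac{kt}{n}+y_{k2}\sin\frac{kt}{n}\Big).
\]
Let $N_n=N_n(Y)$ be the number of roots of $P_n$ in $[-n\pi,n\pi]$. Our arguments apply whether or not multiplicities are counted. If $P_n\equiv0$, all root counts are defined to be $0$. We write $G$ in place of $Y$ when $\xi$ is standard Gaussian, and we set
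\[
\kappa=\E\xi^4-3.
\]

Flasche \cite{Fl} showed that $\E N_n=(2/\sqrt3+o(1))n$ for every such $\xi$. The Gaussian variance was found by Granville and Wigman; see \cite{AL} for another proof.

\begin{theorem}[\cite{GW}]\label{thm:GW}
The limit $c_G=\lim_n\frac1n\Var N_n(G)$ exists and is finite. It is given by an explicit integral, with value $c_G\approx0.55826$.
\end{theorem}

Bally, Caramellino and Poly \cite{BCP} discovered that this constant is not universal. For laws with all moments finite that satisfy a Doeblin condition, they showed that the variance of the number of roots in $[0,n\pi]$ differs from the Gaussian one by $(\kappa/30+o(1))n$. Do, H.~Nguyen and O.~Nguyen \cite[Theorem 1.3]{DNN} then treated arbitrary laws. They proved the limit \eqref{eqn:limit} below whenever $\E|\xi|^{M_0}<\infty$ for a sufficiently large $M_0$. The purpose of this note is to give a short proof of their theorem. It turns out that any $M_0>4$ is enough.

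\begin{theorem}[main theorem]\label{thm:main}
Assume that $\xi$ has mean zero and variance one, and that $\E|\xi|^{4+\eps}<\infty$ for some $0<\eps\le1$. Then
\[
\Var N_n(Y)=\Var N_n(G)+\frac2{15}\kappa n+O(n^{1-\eps/400}).
\]
In particular,
\begin{equation}\label{eqn:limit}
\lim_{n\to\infty}\frac1n\Var N_n(Y)=c_G+\frac2{15}\E(\xi^4-3).
\end{equation}
\end{theorem}

The formula needs four moments, so the hypothesis is nearly optimal; we do not treat the endpoint $\eps=0$. Apart from textbook analysis, Theorem \ref{thm:GW} is the only result that we use without proof.

\section{The method}

The proof in \cite{DNN} applies the Kac--Rice formula at scale $n^{-5}$, where it is exact with high probability. It then needs three substantial tools:
\begin{itemize}
\item an inverse-type analysis of characteristic functions at arbitrarily large polynomial frequencies (see also \cite{CN});
\item a multidimensional Edgeworth expansion for non-smooth test functions;
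\item the local universality theorem for roots from \cite{NV}.
\end{itemize}
The later work \cite{ANW} on Weyl polynomials also goes through Edgeworth expansions. We need none of these tools, for the following reasons.

First, it is enough to know $N_n$ up to an error $o(\sqrt n)$ in $L^2$. Smoothing at scale $\delta$ miscounts about $n\delta$ roots, so $\delta$ may be just below $n^{-1/2}$. The characteristic function of $\xi$ is then evaluated only up to a tiny power of $n$, and equidistribution suffices.

Second, we expand the \emph{ratio} of a joint characteristic function to the product of its marginals. Only mixed cumulants appear in this ratio, and all but one of those of order three and four average out.

Third, there are only slightly more than $n$ resonant pairs of intervals. For them, the same Kac--Rice formula at a coarser scale gives enough accuracy.

The comparison with the Gaussian model over pairs of short intervals, and the separation of resonant pairs, come from \cite{BCP,DNN}. Characteristic function bounds at non-resonant points go back to Konyagin and Schlag \cite{KS}. For a related problem, the number of zeros of a Kac polynomial in the unit disk, Kawada \cite{Ka} also approximates the count in $L^2$ by a smooth statistic; his argument uses an Edgeworth expansion and, for random signs, the inverse argument of \cite{DNN}. The kurtosis correction for smooth statistics of $P_n$ was studied by Angst and Poly \cite{AP}.

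We now state the steps and deduce Theorem \ref{thm:main}. Fix
\[
\tau=\eps/300,\qquad \delta_0=n^{-1/2-\tau},\qquad \delta_1=n^{-1/16},\qquad L=\lceil\log^2n\rceil .
\]
We write $U\lesssim V$ or $U=\wO(V)$ if $|U|\le C(\log n)^CV$ for a constant $C$. A quantity is \emph{negligible} if it is $O(n^{-A})$ for every fixed $A$.

\subsection{Equidistribution and characteristic functions}

Partition $[-n\pi,n\pi]$ into $2n$ intervals of length $\pi$, called \emph{blocks}. Let $\T=\R/2\pi\Z$. For a smooth function $H$ on $[0,1]\times\T^2$, let $\langle H\rangle$ be its mean value, and let $\|H\|_{C^5}$ be the largest sup norm of its partial derivatives of order at most five. For blocks $I,J$, let $\rho(I,J)$ be the least number such that
\begin{equation}\label{eqn:rho}
\Big|\frac1n\sum_{k=1}^nH\Big(\frac kn,\frac{ks}n,\frac{kt}n\Big)-\langle H\rangle\Big|\le\rho(I,J)\,\|H\|_{C^5}
\end{equation}
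for all such $H$ and all $(s,t)\in\bar I\times\bar J$.

\begin{lemma}\label{lem:equi}
We have $\sum_{I,J}\rho(I,J)\ll n\log n$.
\end{lemma}

Call the ordered pair $(I,J)$ \emph{good} if $\rho(I,J)\le n^{-11\tau}$, and \emph{bad} otherwise. By the lemma, only $\wO(n^{1+11\tau})$ of the $4n^2$ pairs are bad.

Let $X(t)=(P_n(t),P_n'(t))$. For $\zeta=(\theta,\eta)\in\R^2\times\R^2$, put
\[
\phi_{s,t}(\zeta)=\E\exp\big(i\theta\cdot X(s)+i\eta\cdot X(t)\big),
\]
and let $\phi^G_{s,t}$ be the same function for Gaussian coefficients. To write out these linear forms, set
\[
h_\theta(u,\alpha)=\theta_1\cos\alpha-\theta_2u\sin\alpha,\qquad r_\theta(u)=(\theta_1^2+u^2\theta_2^2)^{1/2}.
\]
Thus $h_\theta(u,\cdot)$ is a sinusoid of amplitude $r_\theta(u)$, and
\begin{equation}\label{eqn:linear}
\theta\cdot X(t)=\frac1{\sqrt n}\sum_{k=1}^n\Big[y_{k1}\,h_\theta\Big(\frac kn,\frac{kt}n\Big)+y_{k2}\,h_\theta\Big(\frac kn,\frac{kt}n-\frac\pi2\Big)\Big].
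\end{equation}
The variance of \eqref{eqn:linear} is $\theta_1^2+\sigma^2\theta_2^2$ for every $t$, where $\sigma^2=n^{-3}\sum_{k\le n}k^2=\frac13+O(\frac1n)$. In the Gaussian case, $X(t)$ therefore has characteristic function
\[
\gamma(\theta)=\exp\big(-(\theta_1^2+\sigma^2\theta_2^2)/2\big).
\]

\begin{lemma}\label{lem:char}
\begin{enumerate}[(i)]
\item For all $s,t,\zeta$ we have $|\phi_{s,t}(\zeta)-\phi^G_{s,t}(\zeta)|\ll|\zeta|^3n^{-1/2}$.
\item If $(I,J)$ is good, $(s,t)\in\bar I\times\bar J$ and $|\zeta|\le n^{1/2+2\tau}$, then
\[
|\phi_{s,t}(\zeta)|\le\exp\big(-c\min(|\zeta|^2,n)\big).
\]
\end{enumerate}
\end{lemma}

\subsection{Smoothed Kac--Rice formula}

Fix a smooth function $\omega:\R\to[0,1]$ that is supported in $[-1,1]$, equals $1$ on $[-\frac14,\frac14]$, and has integral $1$. For $0<\delta<1$ define
\[
F_\delta(x,y)=\frac1\delta\,\omega\Big(\frac x\delta\Big)\,|y|\,\Big(1-\omega\Big(\frac y\delta\Big)\Big)\,\omega\Big(\frac y{4L}\Big),\qquad Z_\delta(I)=\int_IF_\delta(X(t))\,dt .
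\]
The last two factors of $F_\delta$ equal $1$ when $\delta\le|y|\le L$, and they make $F_\delta$ smooth and compactly supported. Each partial derivative of $F_\delta$ of order $A$ has $L^1$ norm $O_A(L^2\delta^{-A})$. Hence, for every fixed $A$,
\begin{equation}\label{eqn:Fhat}
|\widehat F_\delta(\theta)\widehat F_\delta(\eta)|\lesssim(1+\delta|\zeta|)^{-A}.
\end{equation}
Let $N(I)$ be the number of roots of $P_n$ in $I$, and let $D_\delta(I)$ be the event that $Z_\delta(I)\ne N(I)$.

\begin{prop}\label{prop:KR}
Let $\delta\in\{\delta_0,\delta_1\}$ and let $I$ be any block.
\begin{enumerate}[(i)]
\item The variables $N(I)$ and $Z_\delta(I)$ lie in $[0,2n+1]$. Outside an event of negligible probability they are at most $L^2$.
\item We have $\P(D_\delta(I))\lesssim\delta_1$.
\item If $(I,J)$ is good, then $\P\big(D_{\delta_0}(I)\cap D_{\delta_0}(J)\big)\lesssim\delta_0^2$.
\end{enumerate}
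\end{prop}

\subsection{Covariances and conclusion of the proof}

Let $v_\delta(I,J)$ be the covariance of $Z_\delta(I)$ and $Z_\delta(J)$ for the coefficients $Y$, minus the same covariance for the coefficients $G$.

\begin{prop}\label{prop:cov}
\begin{enumerate}[(i)]
\item For every pair of blocks, $v_{\delta_0}(I,J)\lesssim\delta_1$.
\item For every good pair,
\[
v_{\delta_0}(I,J)=\frac{\kappa}{30n}+\wO\big(\rho(I,J)\,n^{-1/2}+n^{-1-\eps/2}\big).
\]
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $Z=\sum_IZ_{\delta_0}(I)$. Since $13\tau<1/16$, we have $n^{1+11\tau}\delta_1\le n^{1-2\tau}$. Expand the square and apply Proposition \ref{prop:KR}, using (iii) for good pairs and (ii) for bad pairs. For both $Y$ and $G$, this gives
\begin{equation}\label{eqn:L2}
\begin{aligned}
\E(N_n-Z)^2&\lesssim1+\sum_{I,J}\P\big(D_{\delta_0}(I)\cap D_{\delta_0}(J)\big)\\
&\lesssim n^2\delta_0^2+n^{1+11\tau}\delta_1\lesssim n^{1-2\tau}.
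\end{aligned}
\end{equation}
Summing Proposition \ref{prop:cov} over all pairs and using Lemma \ref{lem:equi}, we get
\begin{equation}\label{eqn:varZ}
\begin{aligned}
\Var Z(Y)-\Var Z(G)&=4n^2\cdot\frac\kappa{30n}+\wO\big(n^{1/2}+n^{1-\eps/2}+n^{1+11\tau}\delta_1\big)\\
&=\frac2{15}\kappa n+\wO(n^{1-2\tau}).
\end{aligned}
\end{equation}
By \eqref{eqn:L2}, the standard deviations of $N_n$ and $Z$ differ by $\wO(n^{1/2-\tau})$. Theorem \ref{thm:GW} thus gives $\Var Z(G)\ll n$, and then \eqref{eqn:varZ} gives $\Var Z(Y)\ll n$. It follows that $\Var N_n=\Var Z+\wO(n^{1-\tau})$ for both $Y$ and $G$. Together with \eqref{eqn:varZ}, this proves the theorem.
\end{proof}

Section \ref{sec:small} contains three preliminary estimates. Propositions \ref{prop:KR} and \ref{prop:cov} are proved in Sections \ref{sec:KR} and \ref{sec:cov}. Lemmas \ref{lem:equi} and \ref{lem:char} are proved in Section \ref{sec:char}, independently of Sections \ref{sec:small}--\ref{sec:cov}.

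\medskip
\noindent\textbf{Notations.} We always take $n$ large. Both $U\ll V$ and $U=O(V)$ mean $|U|\le CV$. The positive constants $c,C$ may depend on $\eps$ and on the law of $\xi$, but not on $n$, the blocks, or $s,t,\zeta$. Every statement proved for $Y$ applies to $G$ as well. We write $\chi(w)=\E e^{iw\xi}$ and $\widehat F(\theta)=\int F(x)e^{-i\theta\cdot x}dx$. Finally, $\xi^*$ is the difference of two independent copies of $\xi$. Since $\E(\xi^*)^2=2$, we have $\P(|\xi^*|>1)>0$.

\section{Small ball probability and a priori bounds}\label{sec:small}

\begin{lemma}\label{lem:ball}
Let $x,x'\in\R^2$.
\begin{enumerate}[(i)]
\item For every $t$ and every $r\ge\delta_1$, we have $\P(|X(t)-x|\le r)\ll r^2$.
\item If $(I,J)$ is good, $(s,t)\in\bar I\times\bar J$ and $r\ge\delta_0$, then
\[
\P\big(|X(s)-x|\le r,\ |X(t)-x'|\le r\big)\ll r^4.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We use Esseen's inequality \cite{Es}: for a random vector $V$ in $\R^d$ and any $z\in\R^d$,
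\[
\P(|V-z|\le r)\ll_d r^d\int_{|\zeta|\le1/r}|\E e^{i\zeta\cdot V}|\,d\zeta .
\]
(It follows by Fourier inversion from $\P(|V-z|\le r)\le\E g((V-z)/r)$, where $g\ge0$ is a fixed Schwartz function with $g\ge1$ on the unit ball and $\widehat g$ supported there.) In case (i), Lemma \ref{lem:char}(i) bounds the integral by $\int\gamma+O(n^{-1/2}\delta_1^{-5})\ll1$. In case (ii), apply the inequality to $V=(X(s),X(t))$ with radius $2r$. The integral is $O(1)$ by Lemma \ref{lem:char}(ii).
\end{proof}

\begin{lemma}\label{lem:sup}
Let $\CE$ be the event that $|P_n'|\le L$ and $|P_n''|\le L$ on all of $\R$. Then $\P(\CE^c)\ll n^{-1-\eps/2}\le\delta_0^2$.
\end{lemma}

\begin{proof}
Let $\mathcal B$ be the event that all coefficients have absolute value at most $\sqrt n$. By Markov's inequality, $\P(\mathcal B^c)\ll n^{-1-\eps/2}$.

Fix $t$ and $j\in\{1,2\}$. Then $P_n^{(j)}(t)$ is a linear form in the coefficients, with weights $w_\nu$ satisfying $|w_\nu|\le n^{-1/2}$ and $\sum w_\nu^2\le1$. The polynomial $1+x+x^2$ is positive on $\R$ and at least $e^x$ on $[-1,1]$. Hence
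\[
\E\big[e^{\pm P_n^{(j)}(t)}\mathbf 1_{\mathcal B}\big]\le\prod_\nu(1+w_\nu^2)\le e,
\]
and so $\P(\mathcal B,\ |P_n^{(j)}(t)|>L-1)\ll e^{-L}$. On $\mathcal B$, all derivatives of $P_n$ are bounded by $2n$. A union bound over $O(n^2)$ points with spacing $1/(2n)$ now shows that $\P(\mathcal B\cap\CE^c)$ is negligible.
\end{proof}

The next lemma is an elementary variant of the local root bounds in \cite{NV}. Lagrange interpolation takes the place of Tur\'an's lemma, and Rolle's theorem, used as in \cite{Fl}, takes the place of Jensen's formula.

\begin{lemma}\label{lem:count}
For a block $I$, let $K(I)$ be the number of roots of $P_n'$ in $\bar I$, counted with multiplicity. Then $\P(K(I)\ge L^2)$ is negligible.
\end{lemma}

\begin{proof}
Put $m=L^2$. All derivatives of $P_n$ are bounded by $\sum_k(|y_{k1}|+|y_{k2}|)$, which exceeds $e^m$ with probability at most $2ne^{-m}$. Suppose that this sum is at most $e^m$ and that $K(I)\ge m$. By the Rolle remainder formula for interpolation at $m$ roots of $P_n'$,
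\[
\max_{\bar I}|P_n'|\le e^m\pi^m/m!\le e^{-m}.
\]
So it suffices to bound the probability of the event $\mathcal A=\{\max_{\bar I}|P_n'|\le e^{-m}\}$.

Replace $y_{11},\dots,y_{L1}$ by independent copies $\tilde y_{11},\dots,\tilde y_{L1}$, obtaining a polynomial $\tilde P_n$ and an event $\tilde{\mathcal A}$. Conditioning on the other coefficients and applying the Cauchy--Schwarz inequality, we get $\P(\mathcal A)^2\le\P(\mathcal A\cap\tilde{\mathcal A})$. On $\mathcal A\cap\tilde{\mathcal A}$, the function
\[
q(t)=\tilde P_n'(t)-P_n'(t)=n^{-3/2}\sum_{k=1}^Lk\,(y_{k1}-\tilde y_{k1})\sin\frac{kt}n
\]
is bounded by $2e^{-m}$ on $\bar I$. Now $e^{iLt/n}q(t)$ is a polynomial of degree at most $2L$ in $e^{it/n}$. Take $2L+1$ points of $\bar I$ with spacing $\pi/(2L)$. Their images on the unit circle are at distance at least $1/(Ln)$ from one another, so Lagrange interpolation gives
\[
\max_\R|q|\le(2L+1)(2Ln)^{2L}\cdot2e^{-m}\le e^{-m/2}.
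\]
Taking Fourier coefficients, we find $|y_{k1}-\tilde y_{k1}|\le2n^{3/2}e^{-m/2}\le1$ for all $k\le L$. Therefore $\P(\mathcal A)^2\le\P(|\xi^*|\le1)^L$, which is negligible.
\end{proof}

\section{Proof of Proposition \ref{prop:KR}: the smoothed Kac--Rice formula}\label{sec:KR}

\textbf{Step 1: proving (i).} If $P_n\equiv0$, both variables vanish. Otherwise $K(I)\le2n$, and Rolle's theorem gives $N(I)\le K(I)+1$. Also, $I$ splits into at most $K(I)+1$ intervals on which $P_n$ is monotone. The integral of $\delta^{-1}\omega(P_n/\delta)|P_n'|$ over each of them is at most $\int\omega=1$, so $0\le Z_\delta(I)\le K(I)+1$. Now apply Lemma \ref{lem:count}.

\medskip
\textbf{Step 2: when the formula is exact.} Let $B_\delta(I)$ be the event that $\CE$ holds and that at least one of the following occurs:
\begin{enumerate}[(a)]
\item $|P_n|\le\delta$ at an endpoint of $I$;
\item $\max(|P_n|,|P_n'|)\le\delta$ at some point of $\bar I$.
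\end{enumerate}
On $\CE\setminus B_\delta(I)$, the set $\{t\in\bar I:|P_n(t)|\le\delta\}$ is a finite union of disjoint closed intervals in the interior of $I$. On each of them $\delta<|P_n'|\le L$, and $P_n$ moves monotonically between $-\delta$ and $\delta$. Each such interval contains exactly one root, which is simple, and contributes exactly $\int\omega=1$ to $Z_\delta(I)$. Hence
\begin{equation}\label{eqn:DB}
D_\delta(I)\subset\CE^c\cup B_\delta(I).
\end{equation}

\medskip
\textbf{Step 3: proving (ii) and (iii).} We claim that $B_\delta(I)$ is covered by $O(1/\delta)$ events of the form
\[
\{|X(t)-x|\le3L\delta\},
\]
with $t\in\bar I$ and $x\in\R^2$ deterministic. In case (a), take $t$ to be an endpoint and $x=(0,jL\delta)$, where $j$ is an integer with $|j|\le1/\delta$. In case (b), take $x=0$ and let $t$ run over a $\delta$-net of $\bar I$; on $\CE$, both coordinates of $X$ are $L$-Lipschitz. This proves the claim.

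Lemma \ref{lem:ball} and the union bound now give
\[
\P(B_{\delta_1}(I))\lesssim\delta_1^{-1}\delta_1^2,\qquad\P\big(B_{\delta_0}(I)\cap B_{\delta_0}(J)\big)\lesssim\delta_0^{-2}\delta_0^4,
\]
the first for every block and the second for every good pair. Since $B_{\delta_0}(I)\subset B_{\delta_1}(I)$, parts (ii) and (iii) follow from \eqref{eqn:DB} and Lemma \ref{lem:sup}. \qed

\section{Proof of Proposition \ref{prop:cov}: comparing the covariances}\label{sec:cov}

Put
\[
\Delta_{s,t}(\zeta)=\phi_{s,t}(\theta,\eta)-\phi_{s,t}(\theta,0)\,\phi_{s,t}(0,\eta),
\]
and let $\Delta^G_{s,t}$ be its Gaussian counterpart. By Fourier inversion,
\begin{equation}\label{eqn:fourier}
v_\delta(I,J)=\frac1{(2\pi)^4}\int_{I\times J}\int_{\R^4}\widehat F_\delta(\theta)\widehat F_\delta(\eta)\,\big(\Delta_{s,t}-\Delta^G_{s,t}\big)(\zeta)\,d\zeta\,ds\,dt .
\end{equation}

\textbf{Step 1: proving (i).} By Proposition \ref{prop:KR}(ii), the variables $Z_{\delta_0}$ and $Z_{\delta_1}$ agree on both $I$ and $J$ outside an event of probability $\wO(\delta_1)$. With the size bounds of Proposition \ref{prop:KR}(i), this gives $v_{\delta_0}(I,J)=v_{\delta_1}(I,J)+\wO(\delta_1)$. By Lemma \ref{lem:char}(i), $|\Delta_{s,t}-\Delta^G_{s,t}|\ll|\zeta|^3n^{-1/2}$. So \eqref{eqn:Fhat} and \eqref{eqn:fourier} yield
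\[
v_{\delta_1}(I,J)\lesssim n^{-1/2}\delta_1^{-7}=\delta_1 .
\]

In the remaining steps, $(I,J)$ is good and $(s,t)\in I\times J$. We abbreviate $\rho=\rho(I,J)$ and put
\[
R=\rho\,n^{-1/2}+n^{-1-\eps/2},\qquad Q(\zeta)=\int_0^1r_\theta(u)^2r_\eta(u)^2\,du,\qquad W(\zeta)=\frac\kappa{8n}\gamma(\theta)\gamma(\eta)Q(\zeta).
\]

\textbf{Step 2: low frequencies.} We show that
\begin{equation}\label{eqn:low}
\big(\Delta_{s,t}-\Delta^G_{s,t}\big)(\zeta)=W(\zeta)+\wO(R)\qquad\text{for }|\zeta|\le\log n .
\end{equation}
Let $a_\nu$ and $b_\nu$, $1\le\nu\le2n$, be the weights of the linear forms $\theta\cdot X(s)$ and $\eta\cdot X(t)$ in \eqref{eqn:linear}. They are $\wO(n^{-1/2})$. Set $S_{pq}=\sum_\nu a_\nu^pb_\nu^q$.

For $p+q\le4$, apply \eqref{eqn:rho} to $H=h_\theta(u,\alpha)^ph_\eta(u,\beta)^q$ and to its translate by $-\pi/2$ in both angles. We obtain
\[
S_{pq}=n^{1-(p+q)/2}\big(2\langle H\rangle+\wO(\rho)\big).
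\]
The mean $\langle H\rangle$ vanishes if $p$ or $q$ is odd, and it equals $Q/4$ if $p=q=2$. Hence
\[
S_{11}\lesssim\rho,\qquad S_{21},\,S_{12},\,S_{31},\,S_{13}\lesssim R,\qquad S_{22}=\frac Q{2n}+\wO(R).
\]
Since $\E|\xi|^{4+\eps}<\infty$, for small $w$ we have
\[
\log\chi(w)=-\frac{w^2}2-\frac{i\,\E\xi^3}6w^3+\frac\kappa{24}w^4+O(|w|^{4+\eps}).
\]
Therefore
\begin{align*}
\Lambda&:=\sum_\nu\big[\log\chi(a_\nu+b_\nu)-\log\chi(a_\nu)-\log\chi(b_\nu)\big]\\
&=-S_{11}-\frac{i\,\E\xi^3}2(S_{21}+S_{12})+\frac\kappa{24}(4S_{31}+6S_{22}+4S_{13})+\wO(n^{-1-\eps/2})\\
&=-S_{11}+\frac{\kappa Q}{8n}+\wO(R).
\end{align*}
The pair is good, so $S_{11}=o(1)$. Exponentiating, we get
\[
e^\Lambda-1=(e^{-S_{11}}-1)+\frac{\kappa Q}{8n}+\wO(R),\qquad\text{and in particular}\quad e^\Lambda-1\lesssim\rho+\frac1n .
\]
By independence of the coefficients,
\[
\Delta_{s,t}=\phi_{s,t}(\theta,0)\,\phi_{s,t}(0,\eta)\,(e^\Lambda-1),\qquad\Delta^G_{s,t}=\gamma(\theta)\gamma(\eta)\,(e^{-S_{11}}-1).
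\]
Lemma \ref{lem:char}(i) gives $\phi_{s,t}(\theta,0)\phi_{s,t}(0,\eta)=\gamma(\theta)\gamma(\eta)+\wO(n^{-1/2})$. Since $n^{-1/2}(\rho+1/n)\le R$, we obtain \eqref{eqn:low}.

\medskip
\textbf{Step 3: high frequencies.} For $\log n<|\zeta|\le n^{1/2+2\tau}$, the functions $\Delta_{s,t}$ and $\Delta^G_{s,t}$ are $O(e^{-c\log^2n})$. This follows from Lemma \ref{lem:char}(ii), applied at $\zeta$ and at the longer of $(\theta,0)$ and $(0,\eta)$. The same bound clearly holds for $W$.

For $|\zeta|>n^{1/2+2\tau}=n^\tau/\delta_0$, all three functions are bounded. By \eqref{eqn:Fhat}, the integral of $|\widehat F_{\delta_0}(\theta)\widehat F_{\delta_0}(\eta)|$ over this region is negligible.

Thus, at a total cost of $\wO(R)$, we may replace $\Delta_{s,t}-\Delta^G_{s,t}$ by $W$ throughout \eqref{eqn:fourier}. As $W$ does not depend on $(s,t)$ and $I\times J$ has area $\pi^2$,
\begin{equation}\label{eqn:main}
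v_{\delta_0}(I,J)=\frac{\pi^2\kappa}{8n}\int_0^1\Gamma(u)^2\,du+\wO(R),
\end{equation}
where
\[
\Gamma(u)=\frac1{(2\pi)^2}\int_{\R^2}\widehat F_{\delta_0}(\theta)\,\gamma(\theta)\,(\theta_1^2+u^2\theta_2^2)\,d\theta .
\]

\textbf{Step 4: the constant.} Let $f(x,y)=(2\pi\sigma)^{-1}e^{-x^2/2-y^2/(2\sigma^2)}$ be the density with characteristic function $\gamma$. By Parseval's identity,
\[
\Gamma(u)=-\int_{\R^2}F_{\delta_0}\,(\partial_x^2+u^2\partial_y^2)f=\int_{\R^2}F_{\delta_0}\,f\,\Big[1-x^2+u^2\Big(\frac1{\sigma^2}-\frac{y^2}{\sigma^4}\Big)\Big]\,dx\,dy .
\]
The factor $\delta_0^{-1}\omega(x/\delta_0)$ is a probability density on $[-\delta_0,\delta_0]$. The other factors of $F_{\delta_0}$ have product $|y|$, except when $|y|<\delta_0$ or $|y|>L$. Moreover
\[
\int_\R|y|f(0,y)\,dy=\frac\sigma\pi,\qquad\int_\R|y|^3f(0,y)\,dy=\frac{2\sigma^3}\pi .
\]
It follows that, uniformly for $u\in[0,1]$,
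\[
\Gamma(u)=\frac\sigma\pi\Big(1-\frac{u^2}{\sigma^2}\Big)+O(\delta_0)=\frac{1-3u^2}{\pi\sqrt3}+O(\delta_0).
\]
Since $\int_0^1(1-3u^2)^2du=4/5$, the main term of \eqref{eqn:main} equals
\[
\frac{\pi^2\kappa}{8n}\cdot\frac4{15\pi^2}+O\Big(\frac{\delta_0}n\Big)=\frac\kappa{30n}+O(R).
\]
This proves (ii). \qed

\section{Characteristic functions, proofs of Lemmas \ref{lem:equi} and \ref{lem:char}}\label{sec:char}

\begin{proof}[Proof of Lemma \ref{lem:equi}]
This is Weyl's argument. Suppose that $\|H\|_{C^5}\le1$, and expand
\[
H(u,\alpha,\beta)=\sum_{\ell\in\Z^2}H_\ell(u)\,e^{i(\ell_1\alpha+\ell_2\beta)}.
\]
The term $\ell=0$ contributes a Riemann sum, equal to $\langle H\rangle+O(1/n)$, to the average in \eqref{eqn:rho}. For $\ell\ne0$, four integrations by parts give $|H_\ell|+|H_\ell'|\ll|\ell|^{-4}$.

Let $d(x)$ be the distance from $x$ to $2\pi n\Z$. For $m\le n$, the geometric sum $\sum_{k\le m}e^{ikx/n}$ is $O(n/(1+d(x)))$. Summation by parts therefore yields
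\[
\rho(I,J)\ll\frac1n+\sum_{\ell\ne0}|\ell|^{-4}\max_{(s,t)\in\bar I\times\bar J}\frac1{1+d(\ell_1s+\ell_2t)}.
\]
On $\bar I\times\bar J$, the function $d(\ell_1s+\ell_2t)$ varies by $O(|\ell|)$. So the maximum is at most $O(|\ell|)$ times the integral of the same expression over $I\times J$. For $\ell\neq 0$, if $(s,t)$ is uniform on $[-n\pi,n\pi]^2$, then $\ell_1s+\ell_2t$ is uniform modulo $2\pi n$. Hence
\[
\sum_{I,J}\rho(I,J)\ll n+\sum_{\ell\ne0}|\ell|^{-3}\cdot2\pi n\int_{-n\pi}^{n\pi}\frac{dx}{1+|x|}\ll n\log n.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:char}]
(i) For all real $w$ we have $|\chi(w)-e^{-w^2/2}|\ll|w|^3$. By \eqref{eqn:linear}, $\phi_{s,t}(\zeta)$ is a product of $2n$ factors $\chi(w_\nu)$ with $|w_\nu|\ll|\zeta|n^{-1/2}$, and $\phi^G_{s,t}(\zeta)$ is the product of the numbers $e^{-w_\nu^2/2}$. All factors have modulus at most $1$, so the claim follows by replacing them one at a time.

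(ii) We start from the usual symmetrization bound
\[
|\chi(w)|\le\exp\big(-\tfrac12(1-|\chi(w)|^2)\big)=\exp\big(-\tfrac12\E[1-\cos(w\xi^*)]\big).
\]
Keeping only the factors that come from the coefficients $y_{k1}$, we obtain
\begin{equation}\label{eqn:sym}
|\phi_{s,t}(\zeta)|\le\exp\Big(-\frac12\,\E\sum_{k=1}^nH\Big(\frac kn,\frac{ks}n,\frac{kt}n\Big)\Big),
\end{equation}
where the expectation is over $\xi^*$ and
\[
H(u,\alpha,\beta)=1-\cos\big(h_{\theta'}(u,\alpha)+h_{\eta'}(u,\beta)\big)\ge0,\qquad(\theta',\eta')=\frac{\xi^*\zeta}{\sqrt n}.
\]
Choose $C$ with $\P(1\le|\xi^*|\le C)>0$, and fix a value of $\xi^*$ in this range. Then $\lambda=|(\theta',\eta')|$ satisfies $|\zeta|/\sqrt n\le\lambda\le Cn^{2\tau}$. By the chain rule,
\[
\|H\|_{C^5}\ll\lambda^2+\lambda^5\ll n^{10\tau}\min(1,\lambda^2).
\]

To bound $\langle H\rangle$ from below, consider the Bessel function $J_0(r)=\frac1{2\pi}\int_\T e^{ir\cos\alpha}d\alpha$. It is real and continuous, equals $1-r^2/4+O(r^4)$ near $0$, has modulus less than $1$ for $r\ne0$, and tends to $0$ at infinity. Thus $|J_0(r)|\le1-c\min(1,r^2)$. For $u\ge1/2$, one of $r_{\theta'}(u)$ and $r_{\eta'}(u)$ is at least $\lambda/3$. Consequently
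\[
\langle H\rangle=1-\int_0^1J_0(r_{\theta'}(u))\,J_0(r_{\eta'}(u))\,du\ge c\min(1,\lambda^2).
\]
Since $\rho(I,J)\le n^{-11\tau}$, the error in \eqref{eqn:rho} is at most $\langle H\rangle/2$ for large $n$. So the sum in \eqref{eqn:sym} is at least $cn\min(1,\lambda^2)\ge c\min(n,|\zeta|^2)$ whenever $1\le|\xi^*|\le C$, and it is always nonnegative. Taking the expectation completes the proof.
\end{proof}

\end{document}
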